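# Treewidth and modal satisfiability: one elementary algorithm and one short reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Praveen proved that modal satisfiability, parameterized by incidence treewidth and modal depth, is fixed-parameter tractable over general and reflexive frames and W[1]-hard over transitive frames. Over Euclidean frames he showed that treewidth alone suffices. We give short elementary proofs of all these results. One table-pruning algorithm covers every tractable case, without monadic second-order logic or Courcelle's theorem. The hardness proof uses five clause schemes and gives more: PSPACE-hardness at modal depth 2 and constant pathwidth.

## 1. Introduction

### Definitions and the theorem

A *frame* is a set of worlds with a binary relation $R$. A *model* also specifies the set $V(u)$ of variables true at each world $u$. A *pointed model* has a distinguished world. The formula $\Box\alpha$ holds at $u$ if $\alpha$ holds at every successor of $u$, and $\Diamond\alpha$ holds if $\alpha$ holds at some successor. A frame is *Euclidean* if $aRb$ and $aRc$ imply $bRc$. The *depth* of a formula is the maximum nesting of $\Box$ and $\Diamond$.

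Inputs are in modal conjunctive normal form, as in [1]:

- A *CNF* is a conjunction of clauses.
- A *clause* is a disjunction of literals. The empty clause is $\bot$.
- A *literal* is $x$ or $\neg x$ for a variable $x$, or a *modal literal* $\Box(\text{clause})$ or $\Diamond(\text{CNF})$. The argument of a modal literal is its *body*.

The *incidence graph* has a vertex for each variable, each occurrence of a clause, and each occurrence of a modal literal. The vertex of the literals $x$ and $\neg x$ is $x$. A clause is adjacent to the vertices of its literals, and a modal literal is adjacent to the clauses of its body. The treewidth and pathwidth of a CNF are those of this graph. (Praveen omits the vertices of empty clauses. This changes treewidth by at most one, and our hard instances have no empty clauses.)

Recall that a tree decomposition assigns a bag of vertices to each node of a tree. Every edge must lie in some bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. The width is the largest bag size minus one.

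**Theorem.** Let $\mathcal C$ be the class of frames defined by some subset of the properties *reflexive, symmetric, transitive, Euclidean*. Consider satisfiability over $\mathcal C$ of a CNF $\varphi$ of treewidth $k$ and depth $d$.

- **(A)** If the subset is contained in {reflexive, symmetric}, the problem is solvable in time $f(k,d)\,|\varphi|^{O(1)}$ for a computable $f$. This includes the class of all frames.
- **(B)** If all frames in $\mathcal C$ are Euclidean, it is solvable in time $g(k)\,|\varphi|^{O(1)}$ for a computable $g$.
- **(C)** Over transitive frames, and over reflexive transitive frames, it is PSPACE-hard already for depth 2 and pathwidth at most 10. In particular it is W[1]-hard with parameter $k+d$.

Moreover, with the restrictions in (C), satisfiability is NP-hard, and hence W[1]-hard, over every class of transitive frames with arbitrarily long strict chains. A *strict chain* is a path $w_0Rw_1R\cdots Rw_n$ such that $w_jRw_i$ fails whenever $j>i$.

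Symmetric transitive frames are Euclidean, so the theorem covers all sixteen subsets.

### Previous work

Praveen [1] proved (A) for general and reflexive frames, (B), and W[1]-hardness for transitive frames. He also noted, crediting a referee, that his hardness proof extends to classes with unbounded strict chains. Our comparisons refer to the arXiv version of [1].

His upper bounds use separate monadic second-order (MSO) encodings for the general, reflexive and Euclidean cases. Each has its own correctness proof and is followed by Courcelle's theorem. His lower bound starts from the W[1]-hardness of a list-colouring problem on graphs of bounded pathwidth. It passes through a partitioned weighted satisfiability problem, implements counters in modal logic, and builds a path decomposition for them.

Lück, Meier and Schindler [2] adapted both methods to CTL. Lück and Meier [3] adapted the counter reduction to LTL. I know of no simpler proof of Praveen's theorem, and of no earlier lower bound beyond W[1]-hardness for transitive frames with these parameters.

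### What is new

1. One elementary algorithm replaces all the MSO encodings together with Courcelle's theorem. It also covers symmetric frames and reflexive symmetric frames, which Praveen's encodings do not treat.
2. A direct reduction replaces the chain of parameterized reductions. It needs no weight constraints, and its path decomposition has one bag per conjunct.
3. W[1]-hardness improves to PSPACE-hardness at fixed parameter values. Thus even time $|\varphi|^{f(k,d)}$ is impossible unless P = PSPACE.

The ingredients are classical. Naming subformulas goes back to Tseitin [4]. Bounded-depth types go back to Fine [5], and Halpern [6] used them algorithmically. The gluing lemma is a form of the amalgamation behind modal interpolation [7, 8]. Table pruning is Yannakakis's procedure [9], and amalgamation has been combined with treewidth for constraint satisfaction [10]. Strategy trees serve as models in Ladner's work [11], and a parity bit appears in the reduction of [3]. We prove everything we use from these sources.

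The proof of the theorem assumes only the following standard facts.

- A tree decomposition of optimal width $k$ can be found in time $f(k)$ times the size of the graph, for a computable $f$ [12].
- CNF satisfiability is NP-complete, truth of quantified Boolean formulas with CNF matrix is PSPACE-complete, and Clique parameterized by solution size is W[1]-hard (see [13]).

## 2. The algorithm: proof of (A)

We split $\varphi$ into small formulas arranged on a tree. We then list the possible types of models of each small formula and check that the lists fit together.

### 2.1 Splitting the formula

Compute a rooted tree decomposition of width $k$, with bags $B_t$. By duplicating bags, arrange that each node has at most two children. Let $\ell(c)$ be the number of modal literals enclosing the clause $c$.

Introduce a fresh variable $q_m$ for each modal literal $m$, meaning "the body of $m$ holds". For each clause $c\in B_t$ introduce a fresh variable $q_{c,t}$, meaning "$c$ is satisfied by a literal that shares a bag with it at or below $t$". Write $q_c$ for $q_{c,t}$ when $t$ is the highest node whose bag contains $c$.

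For a propositional literal $\lambda$, put $\hat\lambda=\lambda$. For a box or diamond literal $m$, put $\hat m=\Box q_m$ or $\hat m=\Diamond q_m$, respectively.

Let $\psi_t$ be the conjunction of the following formulas over all clauses $c\in B_t$:

1. $q_c$, if $\ell(c)=0$.
2. $\Box^{\ell(c)}(q_m\to q_c)$, if $c$ is a clause of the body of a modal literal $m\in B_t$.
3. $\Box^{\ell(c)}\big(q_{c,t}\to\bigvee_\lambda\hat\lambda\ \vee\ \bigvee_s q_{c,s}\big)$. Here $\lambda$ ranges over the literals of $c$ whose vertex is in $B_t$, and $s$ ranges over the children of $t$ with $c\in B_s$.

Each $\psi_t$ has depth at most $d$ and size bounded in terms of $k$ and $d$.

Let $X_t$ consist of the variables $x$, $q_m$, $q_c$ for the vertices $x,m,c\in B_t$, together with the variables $q_{c,t}$ and $q_{c,s}$ in (3). Then $X_t$ contains the variables of $\psi_t$, and $|X_t|\le4(k+1)$.

*For each variable, the nodes $t$ with that variable in $X_t$ form a subtree.* For $x$, $q_m$ and $q_c$ this is the subtree of the corresponding vertex. Any other $q_{c,s}$ occurs only at $s$ and its parent.

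**Lemma 1.** At any world $w$ of any frame, $\varphi$ is satisfiable if and only if $\Psi=\bigwedge_t\psi_t$ is.

*Proof.* Suppose $\varphi$ holds at $w$. Make $q_m$ true exactly where the body of $m$ is true. Working up the tree, make $q_{c,t}$ true exactly where the right side of the implication in (3) is true. Every literal of $c$ shares a bag with $c$, so $q_c$ is true exactly where $c$ is. Thus (1)–(3) hold at $w$.

Conversely, suppose $\Psi$ holds at $w$. We show, from the innermost clauses outward, that $q_c$ implies $c$ at every world $u$ reachable from $w$ by a path of length $\ell(c)$.

Let $q_c$ hold at $u$. Following (3) down the tree gives a literal $\lambda$ of $c$ with $\hat\lambda$ true at $u$. If $\lambda$ is propositional, $c$ holds at $u$. If $\lambda=m$ is modal, then by (2) and the induction hypothesis, $q_m$ implies the body of $m$ at every successor of $u$. So $m$, and hence $c$, holds at $u$.

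Now (1) gives $\varphi$ at $w$. ∎

### 2.2 Types and gluing

For a finite set $X$ of variables, define the *$i$-type of a world $u$ over $X$* by

$$
\mathrm{tp}^X_0(u)=V(u)\cap X,\qquad
\mathrm{tp}^X_{i+1}(u)=\Big(V(u)\cap X,\ \{\mathrm{tp}^X_i(u'):uRu'\}\Big).
$$

By induction, $\mathrm{tp}^X_i(u)$ effectively determines the truth at $u$ of every formula over $X$ of depth at most $i$. It also determines its *restriction* $\mathrm{tp}^Z_i(u)$ to any $Z\subseteq X$. There are at most $\nu_i$ such types, where $\nu_0=2^{|X|}$ and $\nu_{i+1}=2^{|X|+\nu_i}$.

For the rest of this section $\mathcal C$ is as in (A). A *$\mathcal C$-model* is a model whose frame is in $\mathcal C$.

**Lemma 2 (gluing).** Let $(M,u)$ and $(N,v)$ be pointed $\mathcal C$-models with the same $d$-type over $Z=X\cap Y$. Then some pointed $\mathcal C$-model has the $d$-type of $u$ over $X$ and the $d$-type of $v$ over $Y$.

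*Proof.* Take as worlds the triples $(a,b,i)$ with $a\in M$, $b\in N$, $0\le i\le d$ and $\mathrm{tp}^Z_i(a)=\mathrm{tp}^Z_i(b)$. Put

$$
(a,b,i)\,R\,(a',b',i')\quad\text{iff}\quad aRa',\ \ bRb'\ \text{ and }\ |i-i'|\le1 .
$$

This relation inherits reflexivity and symmetry. Give $(a,b,i)$ the valuation of $a$ on $X$ and that of $b$ on $Y$. These agree on $Z$. We have:

> $(*)$ If $i\ge1$ and $aRa'$, then the world $(a,b,i)$ has a successor with first coordinate $a'$.

Indeed, $b$ has a successor $b'$ with the same $(i-1)$-type over $Z$ as $a'$, and $(a',b',i-1)$ will do.

We claim that $\mathrm{tp}^X_j(a,b,i)=\mathrm{tp}^X_j(a)$ whenever $j\le i$. This is clear for $j=0$. For $j\ge1$, each successor of $(a,b,i)$ has last coordinate at least $j-1$. By induction it has the $(j-1)$-type of its first coordinate. By $(*)$, these first coordinates are exactly the successors of $a$. This proves the claim.

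The same argument applies to $Y$ and $b$. So $(u,v,d)$ is the required world. ∎

### 2.3 Pruning the tables

For each node $t$, let $A_t$ be the set of $d$-types over $X_t$ of the pointed $\mathcal C$-models of $\psi_t$. Call a pointed $\mathcal C$-model a *solution* if its $d$-type over $X_t$ lies in $A_t$ for every node $t$. The solutions are exactly the pointed $\mathcal C$-models of $\Psi$.

> **Algorithm.** While the tree has more than one node, choose a leaf $s$ with parent $t$, and let $Z=X_s\cap X_t$. Delete from $A_t$ every type whose restriction to $Z$ is not the restriction of a type in $A_s$. Then delete the node $s$. At the end, accept if the root's table is nonempty.

Each step preserves the existence of a solution. A solution before the step is clearly a solution after it.

Conversely, let $(N,v)$ be a solution after the step. Some type in $A_s$ agrees with it on $Z$, and that type belongs to a pointed $\mathcal C$-model $(M,u)$. Let $Y$ be the union of the variable sets of the remaining nodes. The subtree property gives $X_s\cap Y=Z$. Lemma 2 with $X=X_s$ now gives a solution before the step.

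When only the root remains, a solution exists exactly when its table is nonempty. By Lemma 1, the algorithm is correct.

It remains to compute the initial tables. Over all frames, every formally possible type is realized by a tree. So we list the types and keep those that satisfy $\psi_t$.

For the other classes, it suffices to search the $\mathcal C$-models with at most $\nu_d$ worlds. To see this, take any $\mathcal C$-model and identify worlds with the same $d$-type over $X_t$, putting $[a]R[b]$ whenever $aRb$. This *quotient* inherits reflexivity and symmetry. For $j<d$, identified worlds have the same set of $j$-types of successors. Induction therefore gives $\mathrm{tp}^{X_t}_j([a])=\mathrm{tp}^{X_t}_j(a)$ for all $j\le d$.

Thus each table is built and pruned in time bounded by a computable function of $k$ and $d$. This proves (A). ∎

Over all frames, once the decomposition is available, the time is polynomial in $|\varphi|$ and $\nu_d$. Here $\nu_d$ is bounded by a tower of $d+1$ twos with $O(k)$ on top.

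## 3. Euclidean frames: proof of (B)

We show that the same algorithm works with $d=3$, whatever the depth of $\varphi$. We use a well-known description of Euclidean frames.

**Lemma 3.** In a Euclidean frame, all worlds reachable from $u$ in one or more steps have the same set $D$ of successors.

*Proof.* Two successors $a,a'$ of one world have the same successors: we have $aRa'$, so $aRb$ implies $a'Rb$, and symmetrically.

If $a$ is a successor of some world, then $aRa$. So $a$ and any successor $b$ of $a$ are both successors of $a$, and they too have the same successors. The lemma follows by induction along paths. ∎

If $u$ has no successors, put $D=\emptyset$. The lemma has two consequences.

First, for every $\ell\ge2$, the paths of length $\ell$ from $u$ end exactly in the worlds of $D$. So we may replace $\Box^{\ell(c)}$ by $\Box^{\min(\ell(c),2)}$ in $\psi_t$. Each $\psi_t$ then has depth at most 3 and size bounded in terms of $k$.

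Second, fix a set of variables, and write $V[S]$ for the set of valuations occurring on a set $S$ of worlds. The 3-type of $u$ determines the triple $(V(u),V[R(u)],V[D])$, where $R(u)$ is the set of successors of $u$. The corresponding triple for a successor $a$ of $u$ is $(V(a),V[D],V[D])$. By induction, the triple determines the types of every depth. In particular, equal 3-types imply equal 4-types, which gives:

> $(\dagger)$ If worlds $a,b$ of Euclidean models have the same 3-type and $aRa'$, then $b$ has a successor with the same 3-type as $a'$.

Section 2 used the nature of $\mathcal C$ in only two constructions.

*Gluing.* Keep only the triples $(a,b,3)$. Property $(*)$ holds by $(\dagger)$, so the induction in Lemma 2 is unchanged. The relation is now defined coordinatewise, so it inherits each of the four frame properties.

*The quotient.* By $(\dagger)$, if $[a]R[b]$, then every member of $[a]$ has a successor in $[b]$. Hence any two edges with a common source, and any two consecutive edges, lift to such edges in the original model. So the quotient also inherits the Euclidean property and transitivity.

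This proves (B). ∎

## 4. Transitive frames: proof of (C)

The idea is to write a truth assignment along a path, using a single modal variable $p$. Each propositional clause reads the path with its own private variables. Different clauses share only $p$ and a parity bit $e$.

Let $Q_1x_1\cdots Q_nx_n\,F$ be a quantified Boolean formula with $F$ in CNF. Write $e_i$ for $e$ when $i$ is odd and for $\neg e$ when $i$ is even. For a clause $C$ of $F$, let $C_i$ be the disjunction of its literals on $x_i$, with $x_i$ renamed to $p$. This disjunction may be empty.

Let $\varphi$ be the conjunction of the following, for $1\le i\le n$ and all clauses $C$ of $F$:

- **(H1)** $\Diamond y_0$.
- **(H2)** $\Box\big(\neg y_{i-1}\vee\Diamond(y_i\wedge e_i\wedge\lambda)\big)$. If $Q_i=\forall$, include this for both $\lambda=p$ and $\lambda=\neg p$. If $Q_i=\exists$, include it once, with $\lambda$ omitted.
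- **(H3)** $\Box z_{C,0}$.
- **(H4)** $\Box\big(\neg z_{C,i-1}\vee\Box(\neg e_i\vee C_i\vee z_{C,i})\big)$.
- **(H5)** $\Box\neg z_{C,n}$.

This is a modal CNF of depth 2, computable in polynomial time.

**The pathwidth is at most 10.** List (H1), then (H2) in order of $i$. Then, for each $C$ in turn, list (H3), (H4) in order of $i$, and (H5). Each $y$- or $z$-variable occurs in consecutive conjuncts of this list.

Give each conjunct one bag. It contains $p$, $e$, the conjunct's at most two other variables, and its at most seven clause and modal-literal vertices. These bags form a path decomposition of width at most 10.

**If $\varphi$ has a transitive model, the quantified formula is true.** Let $\varphi$ hold at $r$. By transitivity, the bodies of the outer boxes hold at every world reachable from $r$ in one or more steps.

The existential player uses the following strategy. She starts at a successor $u_0$ of $r$ satisfying $y_0$. In round $i$, she uses (H2) to move from $u_{i-1}$ to a successor $u_i$ satisfying $y_i\wedge e_i$. If $Q_i=\forall$, she picks $u_i$ so that $p$ has the value her opponent gave to $x_i$. If $Q_i=\exists$, she gives $x_i$ the value of $p$ at $u_i$.

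Fix a clause $C$. By (H3) and (H5), $z_{C,0}$ is true at $u_0$ and $z_{C,n}$ is false at $u_n$. Take the least $i$ with $z_{C,i}$ false at $u_i$. By (H4), $C_i$ holds at $u_i$, so the play satisfies $C$. The strategy therefore wins.

**If the quantified formula is true, $\varphi$ has a reflexive transitive model.** Fix a winning strategy. Take as worlds the partial plays $(a_1,\dots,a_i)$ consistent with it, for $0\le i\le n$. Let $uRv$ mean that $u$ is a prefix of $v$, possibly equal to $v$. Let $h(u)$ be the length of $u$.

At a world of length $i$, make $y_i$ the only true $y$-variable, make $e$ true exactly when $i$ is odd, and give $p$ the value $a_i$ (false if $i=0$). Then (H1) and (H2) hold at the empty play.

Make $z_{C,i}$ true at $u$ exactly when there is a path

$$
u_0\,R\,u_1\,R\cdots R\,u_i=u\qquad\text{with } e_j\wedge\neg C_j\text{ true at }u_j\text{ for }1\le j\le i .
$$

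Then (H3) and (H4) hold by definition.

If (H5) failed, there would be such a path with $i=n$. The function $h$ never decreases along $R$, and $h(u_j)$ has the parity of $j$ for $j\ge1$. Hence

$$
1\le h(u_1)<h(u_2)<\dots<h(u_n)\le n,
$$

so $h(u_j)=j$. Thus $u_1,\dots,u_n$ are the nonempty prefixes of a complete play, and that play falsifies $C$. This is impossible for a winning strategy. So $\varphi$ holds at the empty play, which proves PSPACE-hardness for both classes in (C).

**Other transitive classes.** Suppose a class of transitive frames has arbitrarily long strict chains. Use the same reduction with all quantifiers existential. A model in the class yields a satisfying assignment, as above.

Conversely, let $(a_1,\dots,a_n)$ satisfy $F$. Choose a frame in the class with a strict chain $rRw_0R\cdots Rw_n$. Let $h(u)$ be the largest $i$ such that $u=w_i$ or $w_iRu$, or 0 if there is none. Then $h$ never decreases along $R$, and $h(w_i)=i$.

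Make $y_i$ true only at $w_i$. Define $e$ and $p$ from $h$ as before, and define the $z$-variables by the same path condition. Then (H1)–(H4) hold at $r$. A path violating (H5) would again have $h(u_j)=j$, so $(a_1,\dots,a_n)$ would falsify $C$. Hence $\varphi$ holds at $r$, and satisfiability over the class is NP-hard.

**W[1]-hardness.** In each case, compose with a polynomial-time reduction from Clique to CNF satisfiability. Every output has $k+d\le12$, so the composition is a parameterized reduction.

This completes the proof of the theorem. ∎

## 5. How small can the parameters be?

The two observations in this section are not needed for the theorem.

**Depth 2 is the threshold in (C).** A formula of depth at most 1 that holds at $w$ still holds there if we keep only the loops and the edges leaving $w$. The resulting frame is transitive, and it is reflexive if the original was. So at depth at most 1, both problems in (C) coincide with problems in (A).

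**Over transitive frames, treewidth 1 is already PSPACE-hard at depth 2.** Here we use a theorem of Chagrov and Rybakov [14]: satisfiability of variable-free modal formulas over transitive frames is PSPACE-hard.

Write such a formula $\theta$ using $\top,\bot,\wedge,\vee,\Box,\Diamond$. Give each subformula occurrence $\alpha$ a variable $q_\alpha$. Take the conjunction of $\Diamond q_\theta$ and the following clauses.

| $\alpha$ | clauses |
|---|---|
| $\top$ | none |
| $\bot$ | $\Box\neg q_\alpha$ |
| $\beta\vee\gamma$ | $\Box(\neg q_\alpha\vee q_\beta\vee q_\gamma)$ |
| $\beta\wedge\gamma$ | $\Box(\neg q_\alpha\vee q_\beta)$ and $\Box(\neg q_\alpha\vee q_\gamma)$ |
| $\Box\beta$ | $\Box(\neg q_\alpha\vee\Box q_\beta)$ |
| $\Diamond\beta$ | $\Box(\neg q_\alpha\vee\Diamond q_\beta)$ |

Add these conjuncts from the root of $\theta$ downward. Each contributes a tree that meets the earlier graph only in $q_\alpha$. So the incidence graph is a tree.

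If the conjunction holds at $r$ in a transitive model, induction on $\alpha$ shows that $q_\alpha$ implies $\alpha$ at every successor of $r$. Hence $\theta$ is satisfiable. Conversely, given a transitive model of $\theta$, make $q_\alpha$ true exactly where $\alpha$ is, and add a new root whose successors are all the old worlds. The model remains transitive, and the conjunction holds at the new root.
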